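\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vu}{\vc{u}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vuB}{\vc{u}_B}
\newcommand{\vtB}{\vt_B}
\newcommand{\tvt}{\tilde\vt}
\newcommand{\tV}{\tilde V}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Del}{\Delta_x}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
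\newcommand{\intO}[1]{\int_\Omega #1 \dx}
\newcommand{\intST}[1]{\int_{S_T} #1 \dt}
\newcommand{\intQ}[1]{\int_Q #1 \dx\dt}

\begin{document}

\title{Taylor--Couette flow with temperature fluctuations:\\ A direct construction of time periodic solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feireisl and Kwon proved that the Navier--Stokes--Fourier system with hard--sphere pressure has a time periodic weak solution for any tangential wall velocity and any time periodic wall temperature. We give a short, self--contained proof of their theorem. The entropy balance is treated as a variational inequality. This leads to a single approximate problem, which is solved by Ky Fan's inequality, and to a single passage to the limit.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{i}

Let a gas fill the gap between two cylinders, each spinning about its own axis. If the walls are unevenly heated, their temperature pattern turns with them. An observer at rest then sees a wall velocity that is steady and tangential, and a wall temperature that is periodic in time whenever the two angular velocities are commensurable. Starting from this version of the Taylor--Couette flow, Feireisl and Kwon \cite{FK} showed that boundary data of this type, of any size, sustain a time periodic motion. The purpose of this paper is to prove their result in a simpler way.

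\subsection{Field equations}

The unknowns are the density $\vr$, the temperature $\vt$ and the velocity $\vu$. We write the \emph{Navier--Stokes--Fourier (NSF) system} in its entropy form,
\begin{align}
\partial_t \vr + \Div(\vr\vu) &= 0, \label{i1}\\
\partial_t(\vr\vu) + \Div(\vr\vu\otimes\vu) + \Grad p &= \Div \bS + \vr\Grad G, \label{i2}\\
\partial_t S + \Div\Big(S\vu + \frac{\vc q}{\vt}\Big) &= \sigma, \qquad
\sigma = \frac1\vt\Big(\bS:\Grad\vu - \frac{\vc q\cdot\Grad\vt}{\vt}\Big). \label{i3}
\end{align}
Here $S=\vr s$, and the viscous stress and the heat flux are
\begin{equation}\label{i4}
\bS(\vt,\Grad\vu) = \mu(\vt)\Big(\Grad\vu+\Grad^t\vu-\frac23\Div\vu\,\bI\Big)+\eta(\vt)\Div\vu\,\bI,
\qquad \vc q=-\kappa(\vt)\Grad\vt .
\end{equation}
The pressure $p$, the internal energy $e$ and the entropy $s$ are functions of $(\vr,\vt)$ that obey Gibbs' relation $\vt\,{\rm d}s={\rm d}e+p\,{\rm d}(1/\vr)$.

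\subsection{Time periodic solutions}

As in the main theorem of \cite{FK}, the fluid occupies a bounded smooth domain $\Omega\subset\R^3$, and
\begin{equation}\label{i5}
\vu=\vuB(x),\quad \vt=\vtB(t,x)\quad\mbox{on }\partial\Omega,\qquad\mbox{where}\quad
\vuB\cdot\vc n=0,\quad \vtB(t+T,\cdot)=\vtB(t,\cdot).
\end{equation}

Time periodic weak solutions of the NSF system for large data were constructed by Feireisl, Mucha, Novotn\'y and Pokorn\'y \cite{FMNP} under a Robin condition for the temperature; see also Axmann and Pokorn\'y \cite{AP}. Feireisl, Gwiazda and \'Swierczewska-Gwiazda \cite{FGS} reached the Dirichlet condition, with $\vuB=0$, by penalization. The proof in \cite{FK} penalizes both conditions in \eqref{i5} and truncates the singular pressure. The resulting problem is solved by repeating the multi--level construction of \cite{FMNP}. Two further limits then remove the truncation and the penalization. The recent treatment of steady hard--sphere flows by Guo and Pokorn\'y \cite{GP} likewise uses five approximation parameters. For strong solutions with small data, see Valli and Zaj\c{a}czkowski \cite{VZ} and Deguchi \cite{De}.

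Our proof has one parameter and uses no existence or compactness theorem for the NSF system. It rests on three observations.
\begin{itemize}
\item If the chemical potential replaces the density as an unknown, the density lies in its physical range automatically. The energy estimate is then available from the start, without truncation or penalization.
\item The entropy and energy inequalities that define a weak solution are instances of one \emph{variational inequality}. In that inequality the dissipation appears with a positive weight, so it is weakly lower semicontinuous, and positivity of the temperature can be imposed as an obstacle. After discretizing time, we obtain a whole period at once from Ky Fan's inequality.
\item Strong convergence of the density needs only an $L^1$ bound on the pressure. Concentrations of the pressure can be excluded \emph{afterwards}, with a test function built from the limit density. This order allows all regularizing terms to vanish simultaneously.
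\end{itemize}

Several ingredients are borrowed. The variables are those of Godunov \cite{Go}. Their use to enforce pointwise bounds is the boundedness--by--entropy method of J\"ungel \cite{Ju}; see \cite{BJPZ} for entropy variables in compressible flows. Eiter and Lasarzik \cite{EL} used a minimax theorem to solve time discrete conservation laws in a weaker class of solutions. The estimate of the ballistic energy follows \cite{FK0,FK}, with a boundary layer extension of Hopf type, cf.\ Wang \cite{Wa}. The compactness arguments are simplified forms of those in Feireisl and Novotn\'y \cite[Chapter 3]{FN}. They rely on the effective viscous flux of Lions \cite{Li} and on Feireisl's commutator argument for variable viscosity \cite{Fe}. Estimates of a singular pressure by renormalization and Bogovskii's operator appear in Feireisl and Zhang \cite{FZ} and in \cite{FK}. All these arguments are carried out below in the form we need.

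Section \ref{m} contains the hypotheses, the theorem and the general tools. The approximate problem is formulated and solved in Section \ref{A}, and the limit is taken in Section \ref{L}. Section \ref{CR} records where the hypotheses enter.

\section{Hypotheses and main result}
\label{m}

\subsection{Hypotheses}

The equation of state is that of \cite{FK}; we write $\gamma$ for the exponent called $s$ there. Let $a,b,\Ov\vr>0$ and $\gamma>3$. For $0<\vr<\Ov\vr$, $\vt>0$ and $Z=\vr/\vt^{3/2}$,
\begin{equation}\label{m1}
\begin{aligned}
p&=p_m+\frac a3\vt^4+p_{HS}(\vr), & p_m&=\vt^{\frac52}P(Z),\qquad p_{HS}(\vr)=\frac{b\vr}{(\Ov\vr-\vr)^\gamma},\\
\vr e&=\frac32p_m+a\vt^4+\vr\int_{\Ov\vr/2}^{\vr}\frac{p_{HS}(z)}{z^2}\,{\rm d}z,\qquad & S&=\vr\,\mathcal S(Z)+\frac{4a}3\vt^3 .
\end{aligned}
\end{equation}
Here $P\in C^1[0,\infty)$, $P(0)=0$, $P'>0$, and
\begin{equation}\label{m2}
0<\frac{\frac53P(Z)-P'(Z)Z}{Z}\le C,\qquad
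\mathcal S'(Z)=-\frac32\,\frac{\frac53P(Z)-P'(Z)Z}{Z^2},\qquad \lim_{Z\to\infty}\mathcal S(Z)=0 .
\end{equation}
The transport coefficients are continuous and satisfy, with positive constants and $\beta>6$,
\begin{equation}\label{m3}
\underline\mu(1+\vt)\le\mu\le\Ov\mu(1+\vt),\qquad 0\le\eta\le\Ov\eta(1+\vt),\qquad
\underline\kappa(1+\vt^\beta)\le\kappa\le\Ov\kappa(1+\vt^\beta).
\end{equation}
In \cite{FK} they are also assumed to be of class $C^1$, with $\mu'$ bounded. We do not need this.

\subsection{Weak solution}

Let $S_T=\R/T\mathbb Z$ and $Q=S_T\times\Omega$. We abbreviate $L^r(S_T;L^q(\Omega))$ to $L^rL^q$, and similarly for Sobolev spaces and their duals. The constants $c,C>0$, and those implicit in $\lesssim$, never depend on the approximation parameter.

The following notion of solution is the one used in \cite{FK}. It goes back to Chaudhuri and Feireisl \cite{CF}.

\begin{Definition}[{\bf Weak solution}]\label{Dws}
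A triple $(\vr,\vt,\vu)$ is a \emph{time periodic weak solution} of \eqref{i1}--\eqref{i5} if it has the following properties.
\begin{itemize}
\item {\bf Integrability.} We have $0\le\vr<\Ov\vr$ and $\vt>0$ a.e.\ in $Q$,
\begin{gather*}
\vr\in C_{\rm weak}(S_T;L^q(\Omega))\ \mbox{ for } 1\le q<\infty,\qquad \vr\vu\in C_{\rm weak}(S_T;L^2(\Omega;\R^3)),\\
\vu\in L^2W^{1,2},\qquad \vt\in L^\infty L^4\cap L^2W^{1,2},
\end{gather*}
and \eqref{i5} holds in the sense of traces.
\item {\bf Equation of continuity.} For all $\varphi\in C^1(\Ov Q)$,
\begin{equation}\label{w1}
\intQ{[\vr\,\partial_t\varphi+\vr\vu\cdot\Grad\varphi]}=0 .
\end{equation}
\item {\bf Momentum balance.} For all $\bfphi\in C^1_c(Q;\R^3)$,
\begin{equation}\label{w2}
\intQ{[\vr\vu\cdot\partial_t\bfphi+(\vr\vu\otimes\vu+p\bI-\bS):\Grad\bfphi+\vr\Grad G\cdot\bfphi]}=0 .
\end{equation}
\item {\bf Entropy inequality.} For all $\varphi\in C^1_c(Q)$, $\varphi\ge0$,
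\begin{equation}\label{w3}
\intQ{\Big[S\,\partial_t\varphi+\Big(S\vu+\frac{\vc q}\vt\Big)\cdot\Grad\varphi+\sigma\varphi\Big]}\le0 .
\end{equation}
\item {\bf Ballistic energy balance.} For every Lipschitz extension of $\vuB$ to $\Omega$, every positive $\tvt\in C^1(\Ov Q)$ with $\tvt|_{\partial\Omega}=\vtB$, and all $\psi\in C^1(S_T)$, $\psi\ge0$,
\begin{equation}\label{w4}
\intQ{[-\mathcal E\,\partial_t\psi+\psi\,\tvt\sigma]}\le\intQ{\psi\,[\mathcal W-S\,\partial_t\tvt]},
\end{equation}
where
\begin{align*}
\mathcal E&=\frac12\vr|\vu-\vuB|^2+\vr e-\tvt S,\\
\mathcal W&=\vr(\vu-\vuB)\cdot\Grad G+\frac12\vr\vu\cdot\Grad|\vuB|^2-(\vr\vu\otimes\vu+p\bI-\bS):\Grad\vuB-\Big(S\vu+\frac{\vc q}\vt\Big)\cdot\Grad\tvt .
\end{align*}
\end{itemize}
\end{Definition}

In \cite{FK} one extension of $\vuB$ is fixed. We obtain \eqref{w4} for all of them at no extra cost.

\subsection{Main result}

\begin{Theorem}[{\bf Time periodic solution}, Feireisl and Kwon \cite{FK}]\label{MT}
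Let $\Omega\subset\R^3$ be a bounded domain of class $C^\infty$. Assume \eqref{m1}--\eqref{m3} with $\gamma>3$ and $\beta>6$, and let
\[
\vuB\in C^2(\partial\Omega;\R^3),\quad \vuB\cdot\vc n=0,\qquad \vtB\in C^2(S_T\times\partial\Omega),\quad\vtB>0,\qquad G\in W^{1,\infty}(\Omega).
\]
Then for each $M\in(0,\Ov\vr|\Omega|)$ there is a time periodic weak solution of \eqref{i1}--\eqref{i5} with $\intO{\vr(t,\cdot)}=M$ for all $t\in S_T$.
\end{Theorem}

Besides textbook facts (Sobolev embeddings, Hardy's inequality, Helly's selection theorem, and the Schauder and Calder\'on--Zygmund estimates for the Laplacian), the proof uses three results.

\begin{itemize}
\item {\bf Ky Fan's inequality} \cite{Fan}. Let $K$ be a nonempty compact convex subset of a Hausdorff topological vector space. Let $\Phi:K\times K\to\R$ be lower semicontinuous in the first argument, concave in the second, and zero on the diagonal. Then there is $V\in K$ such that $\Phi(V,\tV)\le0$ for all $\tV\in K$.

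\item {\bf Bogovskii's operator} \cite{GHH}. There is a linear operator $\mathcal B$ such that, for $1<q<\infty$ and $f\in L^q(\Omega)$ of zero mean,
\begin{equation}\label{Bog}
\Div\mathcal B[f]=f,\qquad\|\mathcal B[f]\|_{W^{1,q}_0(\Omega)}\lesssim\|f\|_{L^q(\Omega)},\qquad\|\mathcal B[f]\|_{L^q(\Omega)}\lesssim\|f\|_{(W^{1,q'}(\Omega))^*}.
\end{equation}

\item {\bf Renormalization} (DiPerna and Lions \cite{DL}). If $\vr\in L^\infty(S_T\times\R^3)$ and $\vu\in L^2(S_T;W^{1,2}(\R^3))$ solve \eqref{i1} in the sense of distributions, then for every $B\in C^1(\R)$, in the same sense,
\begin{equation}\label{ren}
\partial_tB(\vr)+\Div(B(\vr)\vu)+(\vr B'(\vr)-B(\vr))\Div\vu=0 .
\end{equation}
\end{itemize}

\section{Approximate problem}
\label{A}

\subsection{Change of variables}

By \eqref{m2}, $P(Z)/Z^{5/3}$ decreases and $0<-Z\mathcal S'(Z)\lesssim1$. Hence $P(Z)\lesssim Z+Z^{5/3}$ and $0\le\mathcal S(Z)\lesssim1+\log^+(1/Z)\lesssim 1+Z^{-2/3}$. Since $\vr<\Ov\vr$, we read off from \eqref{m1} that
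\begin{gather}
0\le p_m\lesssim1+\vt,\qquad 0\le\vr\,\mathcal S(Z)\lesssim\vr+\vr^{\frac13}\vt,\qquad0\le S\lesssim1+\vt^3,\label{t1}\\
\partial_\vr p\ge p_{HS}'(\vr)\ge c,\qquad\partial_\vt S\ge4a\vt^2,\label{t2}\\
c\big(\vt^4+(\Ov\vr-\vr)^{1-\gamma}\big)-C\le\vr e\le C(1+p).\label{t3}
\end{gather}
The functions $p$ and $\vr e$ extend continuously to $\vr=0$, and $S$ extends continuously to $[0,\Ov\vr]\times[0,\infty)$.

Let $m=M/|\Omega|\in(0,\Ov\vr)$, and let $g=e+p/\vr-\vt s$ be the chemical potential. Our unknown will be
\[
V=(w,\vu,\vt)\in\R\times\R^3\times(0,\infty),\qquad w=g(\vr,\vt)-\frac12|\vu|^2 .
\]

\begin{Lemma}\label{L1}
The map $g(\cdot,\vt):(0,\Ov\vr)\to\R$ is an increasing bijection. Denote its inverse by $R(\cdot,\vt)$, so that $V$ determines $\vr=R(w+\frac12|\vu|^2,\vt)\in(0,\Ov\vr)$. Then:
\begin{itemize}
\item[\rm(i)] $R$ is of class $C^1$, with $0<\partial_gR\lesssim1$ and $|\partial_\vt R|\lesssim1+\vt$.
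\item[\rm(ii)] $\Pi(V)=p(\vr,\vt)$ is a convex $C^1$ function of $V$ with gradient $Y=(\vr,\vr\vu,S)$. Moreover, $Y\cdot V-\Pi(V)=E$, where $E=\frac12\vr|\vu|^2+\vr e$.
\item[\rm(iii)] $(\vr-m)w\ge c|w|-C(1+|\vu|^2+\vt^2)$.
\end{itemize}
\end{Lemma}

\begin{proof}
By Gibbs' relation, the free energy $f=\vr e-\vt S$ satisfies $\partial_\vr f=g$, $\partial_\vt f=-S$ and $p=\vr g-f$. Thus $\partial_\vr g=\partial_\vr p/\vr\ge p'_{HS}/\vr$, which is positive and not integrable at either end of $(0,\Ov\vr)$. This proves the first claim. Next,
\[
\partial_gR=\frac{\vr}{\partial_\vr p},\qquad\partial_\vt R=\frac{\vr\,\partial_\vr S}{\partial_\vr p}=\frac{\vr\,(\mathcal S(Z)+Z\mathcal S'(Z))}{\partial_\vr p},
\]
so (i) follows from \eqref{t1} and \eqref{t2}.

The formulas in (ii) follow from $p=\vr g-f$ and ${\rm d}p=\vr\,{\rm d}g+S\,{\rm d}\vt$. As $f$ is convex in $\vr$,
\[
\Pi(V)=\max_{0<r<\Ov\vr}\Big[r\Big(w+\frac12|\vu|^2\Big)-f(r,\vt)\Big].
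\]
As $f$ is concave in $\vt$, each bracket is convex in $V$. Hence so is $\Pi$.

For (iii), fix $\delta>0$ with $m\pm\delta\in(0,\Ov\vr)$. The terms containing $\vt^4$ cancel in $g$, so \eqref{t1} gives $|g(m\pm\delta,\vt)|+\frac12|\vu|^2\le\Lambda:=C(1+|\vu|^2+\vt^2)$. If $\pm w>\Lambda$, then $\pm(\vr-m)>\delta$ by monotonicity, and $(\vr-m)w\ge\delta|w|$. If $|w|\le\Lambda$, then $(\vr-m)w\ge\delta|w|-(\Ov\vr+\delta)\Lambda$.
\end{proof}

\subsection{Variational inequality}

Let $h=T/N\le 1$, where $N$ is a large integer. A \emph{step function} is a function on $S_T$ that is constant on each interval $((k-1)h,kh]$. For a continuous $f$, let $[f]_h$ be the step function with the values $f(kh)$. For arbitrary functions on $S_T$ we put
\begin{equation}\label{Dh}
f^-(t)=f(t-h),\quad D_hf=\frac{f-f^-}h,\qquad\mbox{so that}\quad\intST{(D_hf)\,\varphi}=-\intST{f^-D_h\varphi}.
\end{equation}

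Let $X_h$ be the separable reflexive space of step functions $V=(w,\vu,\vt)$ with values in $W^{1,2}(\Omega)\times W^{1,4}(\Omega;\R^3)\times W^{1,4}(\Omega)$. We work in its closed convex subset
\[
\mathcal K_h=\big\{V\in X_h\ \big|\ \vu=\vuB\mbox{ and }\vt=[\vtB]_h\mbox{ on }\partial\Omega,\ \ \vt\ge h\mbox{ in }\Omega\big\}.
\]
For $V\in\mathcal K_h$, the quantities $\vr$, $p$, $S$ are given by Lemma \ref{L1}. Since $W^{1,4}(\Omega)\subset C(\Ov\Omega)$, the functions $\vu$ and $\vt$ are bounded, and the chain rule shows that $\vr(t),p(t)\in W^{1,2}(\Omega)$.

We call $V\in\mathcal K_h$ an \emph{approximate solution} if, at every $t\in S_T$,
\begin{align}
\intO{\Big[D_h\vr\,\varphi-(\vr\vu-h^2\Grad w)\cdot\Grad\varphi+h^2(\vr-m)\varphi\Big]}&=0,\label{A1}\\
\intO{\Big[D_h(\vr\vu)\cdot\bfphi-\big(\vr\vu\otimes\vu+p\bI-\bS-h|\Grad\vu|^2\Grad\vu\big):\Grad\bfphi-\vr\Grad G\cdot\bfphi\Big]}&=0,\label{A2}\\
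\intO{\Big[D_hS\,\zeta-\Big(S\vu+\frac{\vc q}\vt-h|\Grad\vt|^2\Grad\vt\Big)\cdot\Grad\zeta-\sigma\zeta\Big]}&\ge0\label{A3}
\end{align}
for all $\varphi\in W^{1,2}(\Omega)$, all $\bfphi\in W^{1,4}_0(\Omega;\R^3)$, and all $\zeta\in W^{1,4}_0(\Omega)$ with $\vt+\zeta\ge h$. In particular, $\zeta\ge0$ is always allowed. The term $h^2(\vr-m)$, familiar from the steady theory, fixes the mass: by \eqref{A1}, the periodic step function $y=\intO{\vr}-M$ satisfies $(1+h^3)y=y^-$, so $y=0$.

The three artificial fluxes form the derivative of the convex functional
\[
J(V)=\intO{\Big[\frac{h^2}2|\Grad w|^2+\frac h4|\Grad\vu|^4+\frac h4|\Grad\vt|^4\Big]}.
\]
Write the sum of the left--hand sides of \eqref{A1}--\eqref{A3} as $\langle A(V)+J'(V),(\varphi,\bfphi,\zeta)\rangle$. For $V,\tV\in\mathcal K_h$, define the step function
\[
F(V,\tV)=\langle A(V),V-\tV\rangle+J(V)-J(\tV).
\]
Testing with $\tV-V$ and using the convexity of $J$, we see that an approximate solution satisfies
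\begin{equation}\label{A4}
F(V,\tV)\le0\quad\mbox{on }S_T\quad\mbox{for all }\tV\in\mathcal K_h .
\end{equation}

\subsection{Ballistic energy balance}

Two cancellations occur in $F$. By Lemma \ref{L1}(ii) and the definition of $\sigma$,
\[
\vr\vu\cdot\Grad w+(\vr\vu\otimes\vu+p\bI):\Grad\vu+S\vu\cdot\Grad\vt=\Div(p\vu),\qquad
\bS:\Grad\vu-\frac{\vc q}\vt\cdot\Grad\vt-\sigma\vt=0 ,
\]
and $\Div(p\vu)$ has integral zero because $\vuB\cdot\vc n=0$. Hence, for all $V$ and $\tV=(\tilde w,\tilde\vu,\tvt)$ in $\mathcal K_h$,
\begin{equation}\label{A5}
F(V,\tV)=J(V)-J(\tV)+\intO{\Big[D_hY\cdot(V-\tV)+\tvt\sigma+h^2(\vr-m)(w-\tilde w)-\mathcal W(V,\tV)\Big]},
\end{equation}
where
\[
\mathcal W(V,\tV)=\vr(\vu-\tilde\vu)\cdot\Grad G-\vr\vu\cdot\Grad\tilde w-(\vr\vu\otimes\vu+p\bI-\bS):\Grad\tilde\vu-\Big(S\vu+\frac{\vc q}\vt\Big)\cdot\Grad\tvt .
\]

Now let $\vuB$ and $\tvt$ be extensions of the boundary data as in \eqref{w4}, and choose
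\begin{equation}\label{A6}
\tV=\Big(-\frac12|\vuB|^2,\ \vuB,\ [\tvt]_h\Big),
\end{equation}
which belongs to $\mathcal K_h$ for small $h$. Then $\mathcal W(V,\tV)$ and $E-Y\cdot\tV$ are exactly the quantities $\mathcal W$ and $\mathcal E$ of Definition \ref{Dws}, with $[\tvt]_h$ in place of $\tvt$. The convexity inequality $\Pi(V)\ge\Pi(V^-)+Y^-\cdot(V-V^-)$ says that $D_hY\cdot V\ge D_hE$. Therefore
\[
D_hY\cdot(V-\tV)\ge D_h\mathcal E+S^-D_h[\tvt]_h .
\]
Using Lemma \ref{L1}(iii) and $J(\tV)\lesssim h$, we obtain for every $V\in\mathcal K_h$
\begin{equation}\label{A7}
\begin{aligned}
F(V,\tV)\ge{}&\intO{\Big[D_h\mathcal E+[\tvt]_h\,\sigma+S^-D_h[\tvt]_h-\mathcal W\Big]}\\
&+J(V)+ch^2\|w\|_{L^1(\Omega)}-Ch\intO{(1+|\vu|^2+\vt^2)} .
\end{aligned}
\end{equation}

\subsection{A priori bounds}

For $V\in\mathcal K_h$ put
\[
\mathcal D(V)=\|\vu\|^2_{W^{1,2}}+\|\vt^{\frac\beta2}\|^2_{W^{1,2}}+\|\log\vt\|^2_{W^{1,2}}+\|\sigma\|_{L^1}+J(V)+h^2\|w\|_{L^1},
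\]
the norms being taken over $\Omega$.

\begin{Lemma}\label{L2}
There are extensions $\vuB$, $\tvt$, independent of $h$, for which the state \eqref{A6}, denoted $V_B$, satisfies
\begin{equation}\label{A8}
D_h\intO{\mathcal E}+c\,\mathcal D(V)\le F(V,V_B)+C\intO{\big(1+\vt^6+(\vt^-)^6\big)}
\end{equation}
for all small $h$ and all $V\in\mathcal K_h$. Consequently,
\begin{equation}\label{A9}
\intST{F(V,V_B)}\le0\quad\Longrightarrow\quad\intST{\mathcal D(V)}\lesssim1 .
\end{equation}
\end{Lemma}

\begin{proof}
{\bf Step 1: The extensions.} Let $\tvt(t,\cdot)$ be the harmonic extension of $\vtB(t,\cdot)$. By the maximum principle and Schauder estimates, $\tvt\in C^1(\Ov Q)$ and $\tvt\ge\underline\vt:=\min\vtB>0$.

Let $d={\rm dist}(\cdot,\partial\Omega)$, and let $\vc U\in C^2(\Ov\Omega;\R^3)$ be any extension of the boundary velocity. Take $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=0$ and $\chi'(0)=1$. For small $\delta>0$ put
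\[
\vuB={\bf curl}_x\big(\delta\chi(d/\delta)\,\vc U\times\Grad d\big)\in C^1(\Ov\Omega;\R^3).
\]
This field is solenoidal. On $\partial\Omega$ it equals $\Grad d\times(\vc U\times\Grad d)=\vc U$, since $\vc U$ is tangential. Its gradient is supported in $\{d<\delta\}$ and bounded by $C/\delta$, so $|\Grad\vuB|\le C\delta/d^2$ with $C$ independent of $\delta$.

\medskip\noindent{\bf Step 2: Dissipation and the convective term.} Let $\vv=\vu-\vuB$. Since $\vv$ vanishes on $\partial\Omega$, integration by parts gives
\[
\intO{\Big|\Grad\vv+\Grad^t\vv-\frac23\Div\vv\,\bI\Big|^2}=\intO{\Big[2|\Grad\vv|^2+\frac23|\Div\vv|^2\Big]}.
\]
As $\mu(\vt)/\vt\ge\underline\mu$, it follows that $\|\Grad\vv\|_{L^2}^2\le(2/\underline\mu)\|\sigma\|_{L^1}+C(\delta)$. By Hardy's inequality,
\[
\intO{\vr|\vv|^2|\Grad\vuB|}\le C\delta\|\Grad\vv\|^2_{L^2}\le\frac14\underline\vt\,\|\sigma\|_{L^1}+C(\delta)
\]
if $\delta$ is small enough. We fix such a $\delta$. Since also $\sigma\ge\underline\kappa(\vt^{-2}+\vt^{\beta-2})|\Grad\vt|^2$ and the boundary values are prescribed, Poincar\'e's inequality bounds the first three terms of $\mathcal D(V)$ by $C(1+\|\sigma\|_{L^1})$.

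\medskip\noindent{\bf Step 3: The remaining terms.} As $\Div\vuB=0$,
\[
\mathcal W=-\vr\vv\otimes\vv:\Grad\vuB-\frac{\vc q}\vt\cdot\Grad[\tvt]_h+\Big\{\vr\vv\cdot\big(\Grad G-(\vuB\cdot\Grad)\vuB\big)+\bS:\Grad\vuB-S\vu\cdot\Grad[\tvt]_h\Big\}.
\]
The first term was estimated in Step 2. For the second, let $H'(\vt)=\kappa(\vt)/\vt$. Then $H(\vt)-H([\tvt]_h)$ vanishes on $\partial\Omega$ and $[\tvt]_h$ is harmonic, so
\[
-\intO{\frac{\vc q}\vt\cdot\Grad[\tvt]_h}=\intO{\Grad H(\vt)\cdot\Grad[\tvt]_h}=\intO{\Grad H([\tvt]_h)\cdot\Grad[\tvt]_h}\lesssim1 .
\]
The expression in braces is bounded by $C(1+\vt^3)(1+|\vv|+|\Grad\vv|)$. Its integral is therefore at most $\frac14\underline\vt\|\sigma\|_{L^1}+C\intO{(1+\vt^6)}$. Finally, $|S^-D_h[\tvt]_h|\lesssim1+(\vt^-)^3$, and $Ch\|\vu\|_{L^2}^2\le\frac14\underline\vt\|\sigma\|_{L^1}+C$ for small $h$. Inserting these bounds in \eqref{A7} gives \eqref{A8}.

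When \eqref{A8} is integrated over $S_T$, its first term disappears, and the integrals of $\vt^6$ are absorbed by $\mathcal D$ because $\beta>6$. This proves \eqref{A9}.
\end{proof}

\subsection{Existence of approximate solutions}

\begin{Proposition}[{\bf Approximate solutions}]\label{P1}
For every small $h=T/N$, problem \eqref{A1}--\eqref{A3} has a solution $V\in\mathcal K_h$.
\end{Proposition}

\begin{proof}
The function $\Phi(V,\tV)=\intST{F(V,\tV)}$ is concave in $\tV$ and vanishes on the diagonal. We claim that it is sequentially weakly lower semicontinuous in $V$.

Let $V_n\rightharpoonup V$ in $\mathcal K_h$. Then $w_n\to w$ in $L^2$, while $\vu_n\to\vu$ and $\vt_n\to\vt$ uniformly, with $\vt_n\ge h$. By Lemma \ref{L1}(i),(ii) and the continuity of $S$, the functions $Y_n$ and $p_n$ converge in $L^2$. Now inspect \eqref{A5}. The functional $J$ is weakly lower semicontinuous. The term $\tvt\sigma$ is a nonnegative quadratic form in $(\Grad\vu,\Grad\vt)$ whose coefficients converge uniformly, so its integral is lower semicontinuous as well. All other terms are at most linear in these gradients, and their integrals converge. This proves the claim.

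By \eqref{A9}, the set $\{V\in\mathcal K_h\,|\,\Phi(V,V_B)\le0\}$, which contains $V_B$, lies in some open ball of $X_h$. Let $K$ be the intersection of $\mathcal K_h$ with the closure of this ball. It is convex, and compact and metrizable in the weak topology. Ky Fan's inequality gives $V\in K$ with $\Phi(V,\cdot)\le0$ on $K$. In particular $\Phi(V,V_B)\le0$, so $V$ lies in the open ball. Thus for any $\tV\in\mathcal K_h$ and all small $\lambda>0$ we have $\Phi(V,V+\lambda(\tV-V))\le0$. Dividing by $\lambda$ and letting $\lambda\to0$, we get
\[
\intST{\langle A(V)+J'(V),\tV-V\rangle}\ge0 .
\]
Varying one component of $V$ on one time interval yields \eqref{A1}--\eqref{A3}.
\end{proof}

\section{Limit $h\to0$}
\label{L}

Let $V_h=(w_h,\vu_h,\vt_h)$ be the solutions from Proposition \ref{P1}, and let $\vr_h$, $p_h$, $S_h$, etc.\ be the associated quantities. We pass to subsequences without relabelling.

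\subsection{Uniform bounds}

We know that $0<\vr_h<\Ov\vr$ and $\intO{\vr_h}=M$. By \eqref{A4} and \eqref{A9},
\begin{gather}
\big\|(\vu_h,\vt_h,\vt_h^{\frac\beta2},\log\vt_h)\big\|_{L^2W^{1,2}}+\|\sigma_h\|_{L^1(Q)}+\|\bS_h\|_{L^{3/2}(Q)}+\|\vc q_h/\vt_h\|_{L^1(Q)}\lesssim1,\label{b1}\\
h\|\Grad w_h\|_{L^2(Q)}+h^{\frac14}\|(\vu_h,\vt_h)\|_{L^4W^{1,4}}\lesssim1 .\label{b2}
\end{gather}
Here we used $|\Grad\vt|^2\lesssim\sigma$, $|\bS|\lesssim(1+\vt)|\Grad\vu|$ and $|\vc q/\vt|\le\sqrt{\kappa\sigma}$. By \eqref{b2}, the artificial fluxes vanish:
\begin{equation}\label{b3}
h^2\Grad w_h\to0\ \mbox{ in }L^2(Q),\qquad h|\Grad\vu_h|^3+h|\Grad\vt_h|^3\to0\ \mbox{ in }L^{\frac43}(Q).
\end{equation}
In particular, \eqref{A1} gives
\begin{equation}\label{b4}
\|D_h\vr_h\|_{L^2(W^{1,2})^*}\lesssim1 .
\end{equation}

All our pressure estimates come from the next lemma.

\begin{Lemma}\label{L3}
Let $z\in L^\infty(Q)$, and let $\langle z\rangle(t)$ be its mean over $\Omega$. Then
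\[
\Big|\intQ{p_h\,(z-\langle z\rangle)}\Big|\lesssim\|z\|_{L^\infty L^4}+\|D_hz\|_{L^2(W^{1,6})^*}.
\]
\end{Lemma}

\begin{proof}
Take $\bfphi=\mathcal B[z-\langle z\rangle]$ in \eqref{A2}, integrate in time and use \eqref{Dh}. The momentum $\vr_h\vu_h$ is bounded in $L^2L^6$. The force and all fluxes except the pressure are bounded in $L^1L^{4/3}$. So the left--hand side is at most $C(\|\bfphi\|_{L^\infty W^{1,4}}+\|D_h\bfphi\|_{L^2L^{6/5}})$, and \eqref{Bog} applies.
\end{proof}

Take $z=\vr_h$, whose mean is $m$, and use \eqref{b4}. Distinguishing whether or not $\vr$ exceeds $(m+\Ov\vr)/2$, we see that $p\,(\vr-m)\ge cp-C(1+\vt^4)$. Hence
\begin{equation}\label{b5}
\|p_h\|_{L^1(Q)}\lesssim1 .
\end{equation}
By \eqref{t3} and \eqref{b5}, the time average of $\intO{\mathcal E_h}$ is bounded. By \eqref{A4} and \eqref{A8}, this step function increases by at most $C$ over any part of a period. So it is bounded above, and \eqref{t1}, \eqref{t3} yield
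\begin{equation}\label{b6}
\sup_{t\in S_T}\intO{\big[\vr_h|\vu_h|^2+\vt_h^4+(\Ov\vr-\vr_h)^{1-\gamma}\big]}\lesssim1 .
\end{equation}
H\"older's inequality now gives
\begin{equation}\label{b7}
\intQ{\vt_h^{\beta+\frac83}}\le\|\vt_h^{\frac\beta2}\|^2_{L^2L^6}\,\|\vt_h\|_{L^\infty L^4}^{\frac83}\lesssim1 .
\end{equation}

\subsection{Renormalization}

\begin{Lemma}\label{L4}
Let $B\in C^2[0,\Ov\vr]$ with $B''\ge\lambda\ge0$, and let $\varphi\in C^1(\Ov\Omega)$, $\varphi\ge0$. Then
\[
\intO{\Big[\varphi\Big(D_hB(\vr_h)+\frac\lambda{2h}|\vr_h-\vr_h^-|^2+\big(\vr_hB'(\vr_h)-B(\vr_h)\big)\Div\vu_h\Big)-B(\vr_h)\vu_h\cdot\Grad\varphi\Big]}\le\omega_h,
\]
where $\omega_h\to0$ in $L^1(S_T)$.
\end{Lemma}

\begin{proof}
Test \eqref{A1} with $\varphi B'(\vr_h)$. Apply Taylor's formula to the time difference. In the convective term, use
\[
\vr\Grad(\varphi B'(\vr))=\Grad\big(\varphi(\vr B'(\vr)-B(\vr))\big)+B(\vr)\Grad\varphi
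\]
and integrate by parts. This produces the left--hand side above, and it remains to bound from below the terms
\[
h^2\big[B'(\vr_h)\Grad w_h\cdot\Grad\varphi+(\vr_h-m)\varphi B'(\vr_h)+\varphi B''(\vr_h)\Grad w_h\cdot\Grad\vr_h\big].
\]
The first two are $O(h)$ in $L^1(Q)$. For the third, Lemma \ref{L1}(i) and $\partial_gR\,|\Grad w_h|^2\ge0$ give
\[
h^2\Grad w_h\cdot\Grad\vr_h\ge-Ch^2|\Grad w_h|\big(|\vu_h||\Grad\vu_h|+(1+\vt_h)|\Grad\vt_h|\big).
\]
The right--hand side is $O(h^{1/2})$ in $L^1(Q)$ by \eqref{b2}.
\end{proof}

For $0<\alpha<1$ let $L_\alpha(z)=\int_0^z\log(y+\alpha)\,{\rm d}y$. On $[0,\Ov\vr]$ we have $L_\alpha''\ge1/(\Ov\vr+1)$, and
\[
zL_\alpha'(z)-L_\alpha(z)=z-\alpha\log(1+z/\alpha)\to z\quad\mbox{uniformly as }\alpha\to0 .
\]
Apply Lemma \ref{L4} with $B=L_\alpha$ and $\varphi=1$, and integrate over $S_T$. Letting $h\to0$ and then $\alpha\to0$, we find
\begin{equation}\label{r1}
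\vr_h-\vr_h^-\to0\ \mbox{ in }L^2(Q),\qquad\limsup_{h\to0}\intQ{\vr_h\Div\vu_h}\le0 .
\end{equation}

\subsection{Convergence of the velocity and the temperature}

We may assume that $\vu_h\rightharpoonup\vu$ and $\vt_h\rightharpoonup\vt$ in $L^2W^{1,2}$. The limits satisfy \eqref{i5}, and $0\le\vt\in L^\infty L^4$.

Let $f_h$ be a power $\vr_h^j$ with $j\in\mathbb N$, a component of $\vr_h\vu_h$, or $-S_h$. By \eqref{b6}, $f_h$ is bounded in $L^\infty L^{4/3}$. For $0\le\varphi\in C_c^\infty(\Omega)$ put $y_h=\intO{f_h\varphi}$. By Lemma \ref{L4}, \eqref{A2} and \eqref{A3} respectively, the positive part $(D_hy_h)^+$ is bounded in $L^1(S_T)$. The total variation of the periodic step function $y_h$ equals $2\intST{(D_hy_h)^+}$. Helly's theorem and a diagonal argument therefore give a subsequence along which
\begin{equation}\label{c1}
\vr_h^j(t)\ \ (j\in\mathbb N),\quad(\vr_h\vu_h)(t),\quad S_h(t)\qquad\mbox{converge weakly in }L^{\frac43}(\Omega)\mbox{ for every }t .
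\end{equation}
Let $\vr(t)$ be the limit of $\vr_h(t)$. By \eqref{b4}, $\|\vr_h(t)-\vr_h(t')\|_{(W^{1,2})^*}\lesssim(|t-t'|+h)^{1/2}$. Hence $\vr$ is weakly continuous, has mass $M$ at all times, and
\begin{equation}\label{c2}
(\vr_h-\vr)(t_h)\rightharpoonup0\quad\mbox{weakly-$*$ in }L^\infty(\Omega)\quad\mbox{for any choice of times }t_h .
\end{equation}

We use the following observation twice. Suppose that $f_h(t)$ converges weakly in $L^{4/3}(\Omega)$ for a.a.\ $t$, and that $\|f_h(t)\|_{L^{4/3}}$ is dominated by a fixed function in $L^2(S_T)$. The embedding $L^{4/3}\subset(W^{1,2})^*$ is compact, so $f_h$ converges strongly in $L^2(W^{1,2})^*$. Thus
\begin{equation}\label{c3}
\intQ{f_hz_h}\to0\qquad\mbox{whenever }z_h\rightharpoonup0\mbox{ in }L^2W^{1,2}.
\end{equation}

First take $f_h=\vr_h(\vu_h-\vu)$ and $z_h=\vu_h-\vu$. This gives
\begin{equation}\label{c4}
\sqrt{\vr_h}\,(\vu_h-\vu)\to0\quad\mbox{in }L^2(Q).
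\end{equation}

Next take $f_h=S_h-S(\vr_h,\vt)$ and $z_h=\vt_h-\vt$. This $f_h$ is bounded in $L^\infty L^{4/3}$. To see that $S(\vr_h(t),\vt(t))$ converges weakly for a.a.\ $t$, approximate $S$ uniformly by polynomials on $[0,\Ov\vr]\times[0,k]$ and use \eqref{c1} on the set $\{\vt(t)\le k\}$. The complement contributes uniformly little for large $k$, because $S\lesssim1+\vt^3$. By \eqref{t2} and \eqref{c3},
\[
\frac{4a}3\intQ{|\vt_h-\vt|^4}\le\intQ{\big(S(\vr_h,\vt_h)-S(\vr_h,\vt)\big)(\vt_h-\vt)}\to0 .
\]
Together with \eqref{b7}, and Fatou's lemma applied to $|\log\vt_h|^2$, this shows that
\begin{equation}\label{c5}
\vt_h\to\vt\quad\mbox{in }L^\beta(Q)\mbox{ and a.e.},\qquad\vt>0\ \mbox{ a.e.}
\end{equation}

By \eqref{c4}, $\vr_h\vu_h\rightharpoonup\vr\vu$ in $L^2(Q)$, so \eqref{A1} passes to the limit and gives \eqref{w1}. Extend $\vr$ by zero and $\vu$ to an element of $L^2(S_T;W^{1,2}(\R^3))$. Then \eqref{ren} applies, and if $B(0)=0$ it holds in $Q$ with test functions from $C^1(\Ov Q)$. Taking $B=L_\alpha$, the test function $1$, and $\alpha\to0$, we get
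\begin{equation}\label{c6}
\intQ{\vr\,\Div\vu}=0 .
\end{equation}
Finally, $p_{HS}$ and $(\Ov\vr-\cdot)^{1-\gamma}$ are convex, so \eqref{b5} and \eqref{b6} imply
\begin{equation}\label{c7}
p_{HS}(\vr)\in L^1(Q),\qquad\sup_{t\in S_T}\intO{(\Ov\vr-\vr)^{1-\gamma}}<\infty .
\end{equation}
In particular, $\vr<\Ov\vr$ a.e.

\subsection{Convergence of the density}

Let $r_h=\vr_h-\vr$, and let $\Psi_h=\Del^{-1}r_h$ be its Newtonian potential. Functions under $\Del^{-1}$ are extended by zero outside $\Omega$. The operator $\Del^{-1}:L^4(\Omega)\to C^1(\Ov\Omega)$ is compact, so \eqref{c2} and the Calder\'on--Zygmund estimate give
\begin{equation}\label{d1}
\Psi_h\to0,\ \ \Grad\Psi_h\to0\ \mbox{ uniformly in }Q,\qquad\|\Grad^2\Psi_h\|_{L^\infty L^6}\lesssim1 .
\end{equation}

\begin{Lemma}\label{L5}
If $\xi\in L^2L^3$, then $\Grad^2\Del^{-1}(\xi r_h)-\xi\,\Grad^2\Psi_h\to0$ in $L^2(Q)$.
\end{Lemma}

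\begin{proof}
Both terms are bounded in $L^2(Q)$ by $C\|\xi\|_{L^2L^3}$, so we may assume $\xi\in C^\infty_c(Q)$. Then \eqref{d1} gives $\xi r_h=\Del(\xi\Psi_h)+o(1)$ and $\Grad^2(\xi\Psi_h)=\xi\Grad^2\Psi_h+o(1)$ in $L^2(Q)$. Apply $\Grad^2\Del^{-1}$ to the first relation.
\end{proof}

Fix $\varphi\in C_c^\infty(Q)$, $\varphi\ge0$. Test \eqref{A2} with $\varphi\Grad\Psi_h$, integrate in time and use \eqref{Dh}. The terms in which $\Grad\Psi_h$ is not differentiated tend to zero by \eqref{d1}; for the pressure, this requires only \eqref{b5}. The artificial flux disappears by \eqref{b3}. What remains is
\begin{equation}\label{d2}
\begin{aligned}
\intQ{\varphi\,p_hr_h}={}&\intQ{\varphi\,\bS_h:\Grad^2\Psi_h}\\
&-\intQ{\varphi\big[(\vr_h\vu_h)^-\cdot D_h\Grad\Psi_h+\vr_h\vu_h\otimes\vu_h:\Grad^2\Psi_h\big]}+o(1).
\end{aligned}
\end{equation}

\medskip\noindent{\bf Step 1: The inertial terms cancel.} By \eqref{A1} and \eqref{w1}, with all fields extended by zero,
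\[
D_hr_h=-\Div(r_h\vu+\vc e_h)-h^2(\vr_h-m)1_\Omega\quad\mbox{in }\R^3,
\]
where
\[
\vc e_h=\vr_h(\vu_h-\vu)-h^2\Grad w_h+\vr\vu-\frac1h\int_{t-h}^t\vr\vu\,{\rm d}\tau\to0\quad\mbox{in }L^2(Q).
\]
Apply $\Grad\Del^{-1}$ and use Lemma \ref{L5} for the components of $\vu$. We obtain
\[
D_h\Grad\Psi_h=-(\Grad^2\Psi_h)\vu+o(1)\quad\mbox{in }L^2(Q),
\]
and the right--hand side is bounded in $L^2(Q)$. Moreover, $(\vr_h\vu_h)^--\vr_h\vu_h\to0$ in $L^2(Q)$, by \eqref{c4}, \eqref{r1} and the continuity of translations of $\vu$. Hence the last integral in \eqref{d2} equals
\[
\intQ{\varphi\,\vu_h\otimes\vr_h(\vu_h-\vu):\Grad^2\Psi_h}+o(1).
\]
This tends to zero, since $\|\vu_h\|_{L^2L^6}\|\vr_h(\vu_h-\vu)\|_{L^2L^2}\|\Grad^2\Psi_h\|_{L^\infty L^3}\to0$.

\medskip\noindent{\bf Step 2: The viscous term.} Let $\vv_h=\vu_h-\vu\in L^2W^{1,2}_0$. By \eqref{c5}, $\mu(\vt_h)$ and $\eta(\vt_h)$ converge in $L^6(Q)$. By \eqref{d1}, $\Grad^2\Psi_h\rightharpoonup0$ in $L^3(Q)$. So we may replace $\bS_h$ in \eqref{d2} by $\bS(\vt,\Grad\vv_h)$, for which
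\[
\bS(\vt,\Grad\vv_h):\Grad^2\Psi_h=2\mu(\vt)\Grad\vv_h:\Grad^2\Psi_h+\Big(\eta(\vt)-\frac23\mu(\vt)\Big)r_h\Div\vv_h .
\]
Lemma \ref{L5} with $\xi=\varphi\mu(\vt)$ and two integrations by parts give
\[
\intQ{\xi\,\Grad\vv_h:\Grad^2\Psi_h}=\intQ{\Grad\vv_h:\Grad^2\Del^{-1}(\xi r_h)}+o(1)=\intQ{\xi\,r_h\Div\vv_h}+o(1).
\]
Let $\Xi$ be a weak limit of $r_h\Div\vv_h$ in $L^2(Q)$. We have proved the effective viscous flux identity
\begin{equation}\label{d3}
\lim_{h\to0}\intQ{\varphi\,p_hr_h}=\intQ{\varphi\Big(\frac43\mu(\vt)+\eta(\vt)\Big)\Xi}.
\end{equation}

\medskip\noindent{\bf Step 3: Monotonicity.} By \eqref{t2},
\[
\Gamma_h:=\big(p_h-p(\vr,\vt_h)\big)r_h\ge c\,r_h^2 .
\]
By \eqref{c5} and \eqref{c7}, $p(\vr,\vt_h)$ converges strongly in $L^1(Q)$, while $r_h\rightharpoonup0$ weakly-$*$ in $L^\infty(Q)$. So \eqref{d3} remains true with $\Gamma_h$ in place of $p_hr_h$. As $\varphi\ge0$ is arbitrary, $\Xi\ge0$. On the other hand, \eqref{c6} and \eqref{r1} give
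\[
\intQ{\Xi}=\lim_{h\to0}\intQ{\vr_h\Div\vu_h}-\intQ{\vr\,\Div\vu}\le0 .
\]
Hence $\Xi=0$, and $\Gamma_h\to0$ in $L^1_{\rm loc}(Q)$. Since $p_h|r_h|\le\Gamma_h+p(\vr,\vt_h)|r_h|$, we conclude that
\begin{equation}\label{d4}
\vr_h\to\vr\ \mbox{ a.e.\ in }Q,\qquad p_h|\vr_h-\vr|\to0\ \mbox{ in }L^1_{\rm loc}(Q).
\end{equation}

\subsection{Equi--integrability of the pressure}
\label{equi}

Apply Lemma \ref{L3} to the time independent function $z=1_{\{d<\delta\}}$. Together with \eqref{b5}, it gives $\intQ{p_hz}\lesssim\delta^{1/4}$. Thus \eqref{d4} improves to
\begin{equation}\label{p1}
p_h|\vr_h-\vr|\to0\quad\mbox{in }L^1(Q).
\end{equation}

For small $\delta>0$ choose $B_\delta\in C^1(\R;[0,1])$ equal to $0$ below $\Ov\vr-2\delta$ and to $1$ above $\Ov\vr-\delta$, with $|B'_\delta|\le2/\delta$. We apply Lemma \ref{L3} to $z=B_\delta(\vr)$, where $\vr$ is the \emph{limit} density. By \eqref{c7}, the set $\{\vr(t)>\Ov\vr-2\delta\}$ has measure at most $C\delta^{\gamma-1}$ for every $t$. Hence $\langle z\rangle+\|z\|_{L^\infty L^4}\lesssim\delta^{(\gamma-1)/4}$. By \eqref{ren} and $W^{1,6}(\Omega)\subset L^\infty(\Omega)$,
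\[
\|\partial_tz\|_{(W^{1,6})^*}\lesssim\|B_\delta(\vr)\vu\|_{L^{6/5}}+\big\|(\vr B_\delta'(\vr)-B_\delta(\vr))\Div\vu\big\|_{L^1}\lesssim\delta^{-1}\delta^{\frac{\gamma-1}2}\|\vu\|_{W^{1,2}} .
\]
Since $D_hz$ is a time average of $\partial_tz$, its norm in $L^2(W^{1,6})^*$ is at most $C\delta^{(\gamma-3)/2}$. By \eqref{p1}, Lemma \ref{L3} and \eqref{b5},
\[
\limsup_{h\to0}\intQ{p_hB_\delta(\vr_h)}=\limsup_{h\to0}\intQ{p_hB_\delta(\vr)}\lesssim\delta^{\frac{\gamma-1}4}+\delta^{\frac{\gamma-3}2},
\]
which tends to zero with $\delta$ because $\gamma>3$. The remaining part $p_h(1-B_\delta(\vr_h))\le C(\delta)(1+\vt_h^4)$ is equi--integrable for each $\delta$. Hence the sequence $p_h$ is equi--integrable in $Q$. By \eqref{t3}, so is $\vr_he_h$.

\subsection{Conclusion}

Equi--integrability, together with \eqref{t1}, \eqref{c4}, \eqref{c5} and \eqref{d4}, gives
\begin{gather*}
p_h\to p,\quad\vr_he_h\to\vr e\quad\mbox{in }L^1(Q),\\
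\sqrt{\vr_h}\,\vu_h\to\sqrt\vr\,\vu,\quad S_h\to S,\quad\sqrt{\kappa(\vt_h)}\to\sqrt{\kappa(\vt)}\quad\mbox{in }L^2(Q),
\end{gather*}
where $p$, $\vr e$, $S$ are now evaluated at $(\vr,\vt)$. Write $\sigma_h=|\Sigma_h|^2$, with
\[
\Sigma_h=\left(\sqrt{\frac{\mu(\vt_h)}{2\vt_h}}\Big(\Grad\vu_h+\Grad^t\vu_h-\frac23\Div\vu_h\,\bI\Big),\ \sqrt{\frac{\eta(\vt_h)}{\vt_h}}\,\Div\vu_h,\ \frac{\sqrt{\kappa(\vt_h)}}{\vt_h}\Grad\vt_h\right).
\]
This sequence is bounded in $L^2(Q)$. By \eqref{c5} and Egorov's theorem, its weak limit is the same expression evaluated at $(\vu,\vt)$. Consequently, $\bS_h$, $\vc q_h/\vt_h$ and $S_h\vu_h$ converge weakly in $L^1(Q)$ to $\bS$, $\vc q/\vt$ and $S\vu$, and
\[
\intQ{\varphi\,\sigma}\le\liminf_{h\to0}\intQ{\varphi\,\sigma_h}\qquad\mbox{for all }\varphi\in C(\Ov Q),\ \varphi\ge0 .
\]

Integrate \eqref{A2} and \eqref{A3} in time, with the test functions of Definition \ref{Dws}. Using \eqref{Dh} and \eqref{b3}, we obtain \eqref{w2} and \eqref{w3} in the limit.

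Let $\vuB$, $\tvt$, $\psi$ be as in \eqref{w4}. By \eqref{A4} and \eqref{A7},
\[
\intQ{\Big[-\mathcal E_h^-D_h\psi+\psi\,[\tvt]_h\sigma_h\Big]}\le\intQ{\psi\Big[\mathcal W_h-S_h^-D_h[\tvt]_h\Big]}+Ch .
\]
The functions $[\tvt]_h$, $\Grad[\tvt]_h$, $D_h[\tvt]_h$ and $D_h\psi$ converge uniformly to $\tvt$, $\Grad\tvt$, $\partial_t\tvt$ and $\partial_t\psi$. The convergences listed above therefore give \eqref{w4}.

Finally, $\vr\vu\in L^\infty L^2$ by \eqref{b6}, and \eqref{w2} shows that $\intO{\vr\vu\cdot\bfphi}$ belongs to $W^{1,1}(S_T)$ for each $\bfphi\in C_c^\infty(\Omega;\R^3)$. So $\vr\vu$ has a representative in $C_{\rm weak}(S_T;L^2(\Omega;\R^3))$. The other requirements of Definition \ref{Dws} and the mass constraint were verified above. This completes the proof of Theorem \ref{MT}. \qed

\section{Concluding remarks}
\label{CR}

The two restrictions on the exponents have separate roles. The condition $\beta>6$ controls the entropy flux $S\vu$ in Lemma \ref{L2} and provides the integrability of the temperature used afterwards. The condition $\gamma>3$ is needed only in Section \ref{equi}. Tangentiality of $\vuB$ is used to conserve the mass, to discard the boundary fluxes, and to build the solenoidal extension.

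As in \cite{FK}, the estimate of the convective term depends on the upper bound for the density. The argument therefore does not settle the question, raised there, whether the hard--sphere pressure can be dropped when $\vuB\neq0$.

\end{document}
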